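\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Generic Escape of Mass at Almost Every Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

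\begin{abstract}
Let $\Theta\in\F_q(\!(t^{-1})\!)$ be a quadratic irrational and let $P$ be an irreducible polynomial. Soffer Aranov and Robertson conjectured that the continued fractions of $P^k\Theta$ exhibit full \textit{generic} and full \textit{maximal} escape of mass, and verified this for particular automatic sequences. This work treats \textit{every} quadratic irrational, at all primes $P$ outside a set of square root size. In characteristic two, both conjectures are proved for every $\Theta$ and almost every inert prime. In odd characteristic, they are proved for almost every prime that is inert in an explicit finite list of quadratic fields.

For almost every one of the remaining primes, any mass that does not escape generically is shown to concentrate on finitely many periodic orbits, and the maximal escape of mass is shown to be at least $1-|P|^{-1/2}$.
\end{abstract}

\maketitle
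\tableofcontents

\section{Introduction}

\noindent Multiplying a real quadratic irrational $\alpha$ by a large power of a prime $p$ makes its continued fraction look random. Indeed, Aka and Shapira \cite{AS} proved that the period of $p^k\alpha$ has exponential length, and that its statistics converge to those of a typical real number. Over function fields the period has at most linear length, and the limiting statistics are much less well understood. The aim of this paper is to determine them for a typical exponent $k$ and a typical prime.

\subsection{Escape of Mass over $\F_q(\!(t^{-1})\!)$}\hfill\\
\noindent Let $R=\F_q[t]$, $K=\F_q(t)$ and $K_\infty=\F_q(\!(t^{-1})\!)$, with absolute value $|x|=q^{\deg x}$. A \textbf{prime} is a monic irreducible polynomial. Let $\Theta\in K_\infty$ be a quadratic irrational and put $L=K(\Theta)$. This is a separable extension of $K$ in which the infinite place splits. Its conjugation is written $x\mapsto\bar x$.

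Given a prime $P$, let $d_{k,1},\dots,d_{k,\ell_k}$ be the degrees of the partial quotients in the period of the continued fraction of $P^k\Theta$, and put
\[
e_{k,n}=\frac{\sum_{i=1}^{\ell_k}\max\{d_{k,i}-n,0\}}{\sum_{i=1}^{\ell_k}d_{k,i}}.
\]
This quantity has a dynamical meaning. Let $\mathcal L_2$ be the space of homothety classes of $R$-lattices in $K_\infty^2$, and let $A\subset\PGL_2(K_\infty)$ be the diagonal group. Under $x\mapsto(x,\bar x)$, every $R$-lattice in $L$ gives a compact $A$ orbit, which is said to be \textbf{attached to} $L$. Let $\mu_k$ be the invariant probability measure on the orbit of
\[
\Lambda_k=R+RP^k\Theta .
\]
These lattices form a rational ray in a Hecke tree, and $e_{k,n}$ measures the part of $\mu_k$ that lies above height $n$ in the cusp.

De Mathan and Teuli\'e \cite{dMT} showed that the degrees $d_{k,i}$ are unbounded. Kemarsky, Paulin and Shapira \cite{KPS,PS} showed that a positive proportion of the mass of $\mu_k$ always escapes, and conjectured that $\mu_k\to0$. This was disproved for the Thue--Morse series by Nesharim, Shapira and Soffer Aranov \cite{NSS}, and for the $p$-Cantor series by Soffer Aranov and Robertson \cite{AR}. Two replacements were proposed in the latter paper.

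\begin{conjecture}[{\cite[\S1.3]{AR}}]\label{conj:gen}
The series $\Theta$ exhibits \textbf{full generic escape of mass} with respect to $\{P^k\}$. That is, for every $\epsilon>0$, the density of $\{k:e_{k,n}>1-\epsilon\}$ tends to $1$ as $n\to\infty$.
\end{conjecture}

\begin{conjecture}[{\cite[\S1.3]{AR}}]\label{conj:max}
The series $\Theta$ exhibits \textbf{full maximal escape of mass} with respect to $\{P^k\}$. That is, $\lim_{n\to\infty}\limsup_{k\to\infty}e_{k,n}=1$.
\end{conjecture}

\noindent Both statements hold for the Thue--Morse and $p$-Cantor series when $P=t$ \cite{NSS,AR}. The proofs rest on a complete description of the number walls of these sequences. Other primes are reached in \cite{AR} through the substitution $t\mapsto P(t)$, which changes the series together with the prime. Conjecture \ref{conj:max} is also known, for odd $q$, when $P$ is the discriminant of an element of $\GL_2(R)$ that fixes $\Theta$ \cite[Theorem 1(2)]{PS}.

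\subsection{Main Results}\hfill\\
\noindent In this paper the series is arbitrary. Section \ref{sec:modP} defines a set $\E_L$ of \textbf{exceptional primes}, depending only on the field $L$, which satisfies
\begin{equation}\label{eqn:exc}
\#\{P\in\E_L:\deg P=m\}\le q^{m/2+o(m)}.
\end{equation}
For comparison, there are about $q^m/m$ primes of degree $m$. There are three results.

\subsubsection{\textbf{Full Generic Escape of Mass}}\hfill\\
\noindent The outcome is governed by the splitting of $P$ in the following fields.

\begin{definition}\label{def:comp}
If $q$ is even, the only \textbf{companion} of $L$ is $L$ itself. If $q$ is odd, write $L=K(\sqrt f)$ with $f$ monic and squarefree. The \textbf{companions} of $L$ are then the fields $K(\sqrt{f_1})$, where $f_1$ is a monic divisor of $f$ of positive even degree that is a square modulo $f/f_1$.
\end{definition}

\begin{theorem}\label{thm:gen}
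Let $\Theta\in K_\infty$ be any quadratic irrational, and let $P\notin\E_L$ be a prime that splits in no companion of $L$. Then Conjectures \ref{conj:gen} and \ref{conj:max} hold for $\Theta$ and $P$. More precisely, there exists $\eta=\eta(\Theta,P)>0$ such that all but $O(X^{1-\eta})$ integers $k\le X$ satisfy
\[
e_{k,n}\ge 1-k^{-\eta}\ \text{ for every }n\le k^{1/3},\qquad\text{and}\qquad \ell_k\le k^{1-\eta}.
\]
\end{theorem}

\noindent In particular, the original conjecture of Kemarsky, Paulin and Shapira holds at these primes along a set of exponents of density one. Since half of all primes are inert in $L$, one obtains the following.

\begin{corollary}\label{cor:inert}
Assume that $q$ is even, or that $q$ is odd and $f$ is irreducible or quadratic. Then Conjectures \ref{conj:gen} and \ref{conj:max} hold for every $\Theta\in L\setminus K$ and every inert prime $P\notin\E_L$. These primes have density $\frac12$.
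\end{corollary}

\noindent This covers every quadratic irrational in characteristic two. It also covers the $p$-Cantor series, for which $f=t^2+1$.

\subsubsection{\textbf{The Mass that Does Not Escape}}\hfill\\
\noindent If $P$ splits in a companion, the mass has only one place to go other than the cusp.

\begin{theorem}\label{thm:rigid}
For every quadratic irrational $\Theta\in K_\infty$ there are finitely many compact $A$ orbits $Y_1,\dots,Y_r\subset\mathcal L_2$, attached to companions $L_1,\dots,L_r$ of $L$, with the following property. For every $P\notin\E_L$ there is a set $\mathcal K\subset\mathbb N$ of density one such that every weak star accumulation point of $\{\mu_k\}_{k\in\mathcal K}$ is supported on the union of those $Y_i$ for which $P$ splits in $L_i$.
\end{theorem}

\subsubsection{\textbf{Maximal Escape of Mass}}\hfill\\
\noindent With no condition on the splitting of $P$, Conjecture \ref{conj:max} holds up to an error that is exponentially small in $\deg P$.

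\begin{theorem}\label{thm:max}
For every quadratic irrational $\Theta\in K_\infty$ and every prime $P\notin\E_L$,
\[
\lim_{n\to\infty}\limsup_{k\to\infty}e_{k,n}\ge1-|P|^{-1/2}.
\]
\end{theorem}

\begin{remark}
These results do not establish the two conjectures in every case. Nothing is claimed for $P\in\E_L$, and it is not decided here when the orbits $Y_i$ carry mass. Moreover, if $L$ has several companions, it can happen that every unramified prime splits in one of them, and then only Theorems \ref{thm:rigid} and \ref{thm:max} apply.
\end{remark}

\subsubsection{\textbf{Structure of Paper}}\hfill\\
\noindent Section \ref{sec:trees} replaces the number wall by a half-plane in a product of two trees. The Frobenius map dilates this half-plane and acts on its unit squares as a substitution. The substitution becomes more complicated as $P$ grows, and it is never computed. Instead, the proofs use the fact that along the bottom side of a square, it is an extension by permutations of a one-dimensional substitution that \textit{does not depend on $P$}. The latter is studied in Section \ref{sec:edges}. The permutations are reductions modulo $P$ of fixed semilinear maps, and Section \ref{sec:modP} shows that their orbits are large enough to reach the cusp, with one exception. Section \ref{sec:proofs} deduces the three theorems.

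Several ingredients come from earlier work. The linear growth of the period is due to \cite{KPS}, and the reading of continued fractions on the tree is taken from \cite{Pa,PS}. The Frobenius map has been used to generate algebraic continued fractions since the work of Mills and Robbins \cite{MR}. The count of exceptional primes adapts a familiar argument for Artin's conjecture (see \cite{EM}).

\section{The Frobenius Map on a Product of Trees}\label{sec:trees}

\noindent Let $O_L=R[\omega]$ be the integral closure of $R$ in $L$, and put $\delta=\omega-\bar\omega$ and $D=\delta^2\in R$. Throughout, $P\nmid D$ is a prime of degree $m$. The completion $K_P$ has valuation ring $O_P$, residue field $\F_P$, and absolute value normalised by $|P|_P=q^{-m}$. Let $\P$ be the set of $\F_P$-lines in $O_L/PO_L$.

\subsection{The Trees}\hfill\\
\noindent For $v\in\{\infty,P\}$, let $L_v=L\otimes_KK_v$. Given a basis $u_1,u_2$ of $L_v$, put
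\[
[u_1,u_2]_v=\left|(u_1\bar u_2-\bar u_1u_2)^2\right|_v^{1/2}.
\]
The Bruhat--Tits tree $T_v$ \cite{Se} is realised as the set of norms on $L_v$ of the form
\[
\|c_1u_1+c_2u_2\|=\max\{r_1|c_1|_v,r_2|c_2|_v\},\qquad r_1r_2=[u_1,u_2]_v.
\]
Its vertices correspond to homothety classes of lattices, and its edges have length one. Varying $r_1/r_2$ traces the geodesic whose ends are the lines $K_vu_1$ and $K_vu_2$. A linear automorphism $\gamma$ acts by $\|\gamma x\|_{\gamma z}=|\det\gamma|_v^{1/2}\|x\|_z$.

Write $\Psi(x)=x^q$. Since $[u_1^q,u_2^q]_v=[u_1,u_2]_v^q$, replacing $(u_i,r_i)$ by $(u_i^q,r_i^q)$ defines a map $\Psi:T_v\to T_v$. It does not depend on the basis, because the entries of a change of basis matrix are simply raised to the power $q$. This map sends vertices to vertices, multiplies all distances by $q$, and satisfies $\|x^q\|_{\Psi z}=\|x\|_z^q$.

Let $o\in T_P$ be the vertex of $O_L\otimes O_P$. Its neighbours are identified with $\P$, a line $\xi$ corresponding to the lattice of vectors that reduce into $\xi$. As $P\nmid D$, the map $\Psi$ is an automorphism of the ring $O_L/PO_L$. It therefore fixes $o$ and induces a permutation $\xi\mapsto\xi^q$ of $\P$. The first edge of the path $\Psi[o,\xi]$ is $[o,\xi^q]$.

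\subsection{A Group Normalised by the Frobenius Map}\hfill

\begin{definition}
Let $\Gamma$ be the group of $K$-linear maps
\[
\gamma:L\to L,\qquad \gamma(x)=ax+b\bar x,\qquad a,b\in O_L,
\]
for which $\det\gamma=a\bar a-b\bar b$ lies in $R^\times$. Define $\Gamma_P$ in the same way, with $O_L[1/P]$ and $R[1/P]$ in place of $O_L$ and $R$. Let $\psi(\gamma)$ be the map with coefficients $a^q,b^q$.
\end{definition}

\noindent Then $\psi$ is an endomorphism of both groups, and on $L$ as well as on both trees,
\begin{equation}\label{eqn:equiv}
\Psi\gamma=\psi(\gamma)\Psi .
\end{equation}

\begin{lemma}\label{lem:group}
The group $\Gamma$ has finite index in $\GL(O_L)\cong\GL_2(R)$. The group $\Gamma_P$ is transitive on the vertices of $T_P$, and the stabiliser of $o$ is $P^{\Z}\Gamma$.
\end{lemma}

\begin{proof}
The $R$-linear endomorphisms of $O_L$ are spanned by the maps $x\mapsto u(u'\bar x-\bar u'x)/\delta$ with $u,u'\in O_L$. Hence $D$ times any endomorphism has coefficients $a,b\in O_L$. It follows that $\Gamma$ contains the principal congruence subgroup of level $D$, so that it has finite index and is transitive on $\P$. Since $P\nmid D$, it also follows that $\Gamma_P\cap\GL(O_L)=\Gamma$, which gives the stabiliser.

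For transitivity, it remains to move $o$ to a neighbour, and so to find coefficients in $O_L$ with determinant $P$. If $q$ is odd, take $a=(P+1)/2$ and $b=(P-1)/2$.

If $q$ is even, then $\delta\in R$ and $\Tr(O_L)=\delta R$, so the norm induces a ring homomorphism $O_L\to R/\delta R$. Every prime $\pi\mid\delta$ is ramified. Thus, modulo the power of $\pi$ dividing $\delta$, the image contains all squares and a uniformiser, and these generate the ring. By the Chinese remainder theorem, the homomorphism is onto. Choose $a=a_0+a_1\omega$ with $\Nm(a)\equiv P \bmod\delta$. As $\gcd(a_0,a_1,\delta)=1$, the $a_i$ can be changed modulo $\delta$ so as to be coprime. Then $\Tr(\bar aO_L)=\delta R$, and some $b\in O_L$ satisfies $\Tr(\bar ab)=P-\Nm(a)$. The map with coefficients $a+b$ and $b$ has determinant $P$.
\end{proof}

\subsection{The Height}\hfill\\
\noindent For an $R$-lattice $\Lambda=Ru_1+Ru_2$ in $L$ and for $z\in T_\infty$, put
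\[
\hgt_\Lambda(z)=\max_{0\ne x\in\Lambda}\log_q\frac{[u_1,u_2]_\infty}{\|x\|_z^2}.
\]
This is the projection of $T_\infty$ onto the quotient ray $\GL(\Lambda)\backslash T_\infty=[0,\infty)$ (see \cite[\S II.1.6]{Se}). On $T_\infty\times T_P$, define
\[
H(z,w)=\max_{0\neq x\in O_L[1/P]}-2\log_q\big(\|x\|_z\|x\|_w\big).
\]
Multiplying $x$ by $P$ does not change this expression. Hence, if $w$ is a vertex and $\Lambda$ is the intersection of $O_L[1/P]$ with a lattice representing $w$, the product formula gives
\begin{equation}\label{eqn:Hht}
H(z,w)=\hgt_\Lambda(z)-\deg\delta .
\end{equation}
In particular, $H(\cdot,o)=\hgt_{O_L}-\deg\delta$ does not depend on $P$. The function $H$ is $\Gamma_P$ invariant, $1$-Lipschitz in $z$ and $m$-Lipschitz in $w$. Passing from $x$ to $x^q$ yields the basic inequality
\begin{equation}\label{eqn:grow}
H(\Psi z,\Psi w)\ge qH(z,w).
\end{equation}
Finally, if $0\ne x\in O_L$ reduces into the line $\xi\in\P$, then
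\begin{equation}\label{eqn:short}
H(z,\xi)\ge m-2\log_q\|x\|_z .
\end{equation}

\subsection{Escape of Mass in a Half-Plane}\label{sec:plane}\hfill\\
\noindent For $s\in\R$, let $z(s)\in T_\infty$ be the norm given on $L$ by $\max\{q^{s/2}|x|,q^{-s/2}|\bar x|\}$. Let $w(y)$, $y\ge0$, be the ray in $T_P$ from $o$ to the line $K_P\cdot1$. The point $(z(s),w(y))$ is abbreviated to $(s,y)$. Then
\[
\Psi(s,y)=(qs,qy),
\]
and the vertex $w(k)$ corresponds to the lattice $\Lambda_k'=R+RP^k\omega$.

Write $\Theta=a\omega+b$ with $a,b\in K$. Multiplying $\Theta$ by a power of $P$ only shifts $k$, so it is assumed that $|a|_P=1$. For all large $k$, one then has
\begin{equation}\label{eqn:c}
c\Lambda_k\subset\Lambda_k'\qquad\text{and}\qquad c\Lambda_k'\subset\Lambda_k,
\end{equation}
where $0\neq c\in R$ depends only on the original series. Fix a non-constant unit $\varepsilon_0\in O_L$, and let $\varepsilon$ be a positive power of it with $\varepsilon\equiv1\bmod c^2P$. Multiplication by $\varepsilon$ translates $z(\R)$ through a distance $W=2|\deg\varepsilon|$.

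\begin{lemma}\label{lem:dict}
Let $k$ be large, let $k\le q^j$, and put $\phi_k(s)=\hgt_{\Lambda_k}(z(s))$.
\begin{enumerate}
\item The function $\phi_k$ has period $Wq^j$, and $\phi_k(s)=H(s,k)+O_\Theta(1)$.
\item The proportion of $s\in[0,Wq^j]$ with $\phi_k(s)>n$ is $e_{k,n}$.
\item The length $\ell_k$ is at most $2(q-1)$ times the number of zeros of $\phi_k$ in $[0,Wq^j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:c}, the unit $\varepsilon^{q^j}\in1+c^2P^{q^j}O_L$ preserves $\Lambda_k$. Together with \eqref{eqn:Hht}, this gives (1). By the geometric description of continued fractions (\cite[\S6]{Pa}, see also \cite[\S2]{PS}), the graph of $\phi_k$ is a succession of tents of height $d_{k,i}$ and width $2d_{k,i}$. This gives (2). If a unit shifts the graph by $r$ tents, then the partial quotients repeat after $r$ steps up to alternating factors $\zeta^{\pm1}$ with $\zeta\in\F_q^\times$. This gives (3).
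\end{proof}

\section{The Substitution on Edges}\label{sec:edges}

\noindent Nothing in this section depends on $P$. Edges of $T_\infty$ are closed and oriented, and two edges are \textbf{equivalent} if they lie in the same $\Gamma$ orbit.

\subsection{Terminal Edges and Their Loops}\hfill

\begin{definition}
The \textbf{descendants of generation} $j\ge0$ of an edge $E$ are the $q^j$ edges of the oriented path $\Psi^jE$. Those of generation one are its \textbf{children}. An edge is \textbf{high} if $H(\cdot,o)>0$ everywhere on it, and \textbf{low} otherwise. An edge $E$ is \textbf{terminal} if each of its descendants is low and has a descendant equivalent to $E$.
\end{definition}

\noindent By \eqref{eqn:equiv}, equivalent edges have equivalent children. By \eqref{eqn:grow}, the children of a high edge are high. By Lemma \ref{lem:group} and \eqref{eqn:Hht}, there are finitely many classes of low edges. Passing to a random child therefore defines a finite Markov chain, in which all high edges are merged into one absorbing state. Its other closed communicating classes consist of the terminal edges. One edge is chosen from each of these communicating classes, and is called \textbf{distinguished}. Thus, every edge has a descendant that is high or equivalent to a distinguished edge.

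\begin{definition}
Let $E$ be a distinguished edge. A \textbf{loop} at $E$ is a map $g=\gamma\Psi^j$, with $\gamma\in\Gamma$ and $j\ge1$, such that $E$ is an edge of the oriented path $gE$. Let $\Delta_E$ be the subgroup of $\Gamma$ generated by those $h$ for which $hg=g'$ for some loops $g,g'$.
\end{definition}

\noindent The loops at $E$ form a semigroup, by \eqref{eqn:equiv}. Recall that $h\in\Gamma$ is \textbf{hyperbolic} if it translates a geodesic $\A_h\subset T_\infty$, called its axis. Its eigenvalues are then non-constant units of a separable quadratic extension of $K$ inside $K_\infty$, and the ends of $\A_h$ are its eigenlines. These two lines are conjugate over $K$, so distinct axes have no common end.

\begin{lemma}\label{lem:dich}
Let $E$ be a distinguished edge. Then $\Delta_E$ contains a hyperbolic element $h_E$ whose axis contains $E$, and one of the following holds.
\begin{enumerate}
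\item The group $\Delta_E$ contains a hyperbolic element $h_E'$ that has no eigenline in common with $h_E$.
\item Every loop at $E$ fixes both ends of the axis of $h_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first and the last child of $E$ have descendants equivalent to $E$, say in generations $j_1$ and $j_2$ counted from $E$. Hence both have such descendants in generation $j=j_1+j_2$. This gives loops $\gamma\Psi^j$ and $\gamma'\Psi^j$ with $\gamma^{-1}E\neq\gamma'^{-1}E$. Put $h_E=\gamma'\gamma^{-1}$. Then $E$ and $h_EE$ are distinct edges of the oriented path $\gamma'\Psi^jE$. Therefore $h_E$ is hyperbolic and its axis contains $E$ \cite[\S I.6.4]{Se}.

Now let $g_0=\gamma_0\Psi^i$ be any loop, and write $h^*=\gamma_0\psi^i(h)\gamma_0^{-1}$, so that $g_0h=h^*g_0$. If $hg=g'$, then $h^*g_0g=g_0g'$. Thus $h\mapsto h^*$ maps $\Delta_E$ to itself. The element $h_E^*$ is hyperbolic with axis $g_0\A_{h_E}$. If (1) fails, this axis equals $\A_{h_E}$. As $E\subset g_0E$, the map $g_0$ preserves its orientation.
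\end{proof}

\noindent The edge $E$ is called \textbf{elementary} if (1) fails, in which case (2) holds.

\subsection{The Field of an Elementary Edge}\hfill\\
\noindent The next lemma is the source of Definition \ref{def:comp}.

\begin{lemma}\label{lem:field}
If $E$ is elementary, then the field $L'\subset K_\infty$ generated by the eigenvalues of $h_E$ is a companion of $L$.
\end{lemma}

\begin{proof}
Assume that $L'\ne L$. The Galois group of $LL'/K$ is $\{1,\sigma,\tau,\sigma\tau\}$, where $\sigma$ fixes $L'$ and $\tau$ fixes $L$. In the coordinates $(x,\bar x)$, the elements of $\Gamma$ are matrices
\[
\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix}\in\GL_2(O_L),
\]
and $\Psi$ raises both coordinates to the power $q$. Let $\beta_\pm\in\P^1(LL')$ be the eigenlines of $h_E$. The shape of the matrix shows that
\[
\tau(\beta_\pm)=\beta_\mp\qquad\text{and}\qquad\sigma(\beta_\pm)=1/\beta_\pm .
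\]
Let $\mathfrak P$ be a finite prime of $LL'$, and let $\rho\in(0,1]$ be the $\mathfrak P$-adic chordal distance between $\beta_+$ and $\beta_-$. The group $\GL_2(O_L)$ preserves chordal distances, while $\Psi$ raises them to the power $q$. A loop $\gamma\Psi^j$ fixes both points, so $\rho=\rho^{q^j}$ and $\rho=1$. That is,
\[
\beta_+\not\equiv\beta_-\pmod{\mathfrak P}.
\]
Consequently the inertia group of $\mathfrak P$ does not contain $\tau$, and it is one of $\{1\}$, $\langle\sigma\tau\rangle$ and $\langle\sigma\rangle$.

In the last case, $\beta_+$ and $\beta_-$ reduce to two distinct fixed points of $\beta\mapsto1/\beta$. Hence $q$ is odd and the reductions are $1$ and $-1$. No automorphism of the residue field exchanges these, so $\tau$ is not in the decomposition group either. The prime of $K$ below $\mathfrak P$ therefore splits in $L'$.

If $q$ is even, it follows that the fixed field of $\sigma\tau$ is a quadratic extension of $K$ that is unramified everywhere and split at infinity. There is no such field, so $L'=L$ after all. If $q$ is odd, it follows that every prime ramified in $L'$ is ramified in $L$, and that the other primes ramified in $L$ split in $L'$. This is Definition \ref{def:comp}.
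\end{proof}

\section{Reducing the Loops Modulo $P$}\label{sec:modP}

\noindent In this section, all implied constants depend only on $L$. Put
\[
M=m^2q^{m/2}.
\]

\subsection{The Exceptional Primes}\hfill\\
\noindent Let $\mathcal U\subset\Gamma$ be the finite set consisting of multiplication by $\varepsilon_0$ and of the elements $h_E$ and $h'_E$ chosen in Lemma \ref{lem:dich}. All of these are hyperbolic.

\begin{definition}
Let $m_0$ be sufficiently large in terms of $L$. A prime $P$ of degree $m$ belongs to $\E_L$ if $m<m_0$, or if some $h\in\mathcal U$ has order less than $M$ in $\PGL(O_L/PO_L)\cong\PGL_2(\F_P)$.
\end{definition}

\noindent The bound $m_0$ is enlarged finitely many times below. To begin with, it ensures that $P\nmid D$, that each $h\in\mathcal U$ has distinct eigenvalues modulo $P$, and that $h_E$ and $h'_E$ have no common eigenline over $\overline{\F}_P$.

\begin{lemma}
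The set $\E_L$ satisfies \eqref{eqn:exc}.
\end{lemma}

\begin{proof}
For $m\ge m_0$, the order $r$ of $h\in\mathcal U$ modulo $P$ divides $q^{2m}-1$. The prime $P$ divides an off-diagonal entry of the matrix of $h^r$ in the basis $1,\omega$. This entry has degree $O(r)$, and it is nonzero because $h^r$ has no eigenline over $K$. Thus each $r<M$ accounts for $O(M)$ primes. To conclude, note that $q^{2m}-1$ has $q^{o(m)}$ divisors.
\end{proof}

\subsection{Orbits of the Loops}\hfill\\
\noindent A loop $\gamma\Psi^j$ at a distinguished edge $E$ permutes $\P$ by $\xi\mapsto\gamma\xi^{q^j}$. A semigroup of permutations of a finite set is a group. This group is denoted by $G_E$, and it contains the image of $\Delta_E$.

\begin{proposition}\label{prop:orbit}
Let $P\notin\E_L$, let $E$ be a distinguished edge, and let $\Omega\subset\P$ be an orbit of $G_E$. Then one of the following holds.
\begin{enumerate}
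\item The edge $E$ is elementary, and $\Omega$ consists of eigenlines of $h_E$ modulo $P$.
\item One has $|\Omega|\ge M$, and $H>0$ on $E\times\{\xi\}$ for $\gg|\Omega|/m$ lines $\xi\in\Omega$.
\end{enumerate}
\end{proposition}

\noindent Two classical results are required for the proof.

\begin{theorem}[Dickson \cite{Di}, see also \cite{Fa}]\label{thm:dickson}
A subgroup of $\PGL_2(\F_P)$ either preserves a set of one or two points of $\P^1(\overline{\F}_P)$, or is isomorphic to $A_4$, $S_4$ or $A_5$, or is conjugate to $\PSL_2(F)$ or $\PGL_2(F)$ for a subfield $F\subset\F_P$.
\end{theorem}

\noindent Let $L'\subset K_\infty$ be a quadratic field with ring of integers $O'$. Let $\mathcal G$ be its ring class group of conductor $P$. This is the group of fractional ideals prime to $P$, modulo the principal ideals with a generator congruent modulo $P$ to an element of $\F_P^\times$.

\begin{theorem}[Weil, see {\cite[Chapter 9]{Ro}}]\label{thm:weil}
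For $m/2\le d\le m$, each class of $\mathcal G$ contains
\[
\frac{q^d}{d\,|\mathcal G|}+O_{L'}(q^{d/2})
\]
prime ideals of degree $d$.
\end{theorem}

\noindent Indeed, a character $\chi\neq1$ of $\mathcal G$ is trivial at the two infinite places. These have degree one, so $\chi$ does not factor through the degree. Its $L$-function is then a polynomial of degree $O(m)$ whose inverse roots have modulus at most $\sqrt q$. Hence $\sum_{\deg\mathfrak p=d}\chi(\mathfrak p)\ll mq^{d/2}/d$, and orthogonality gives the stated form.

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
Write $h=h_E$.

\medskip\noindent\textbf{Case 1: $E$ is not elementary.} Theorem \ref{thm:dickson} is applied to the image of $\Delta_E$. The squares of $h$ and $h_E'$ are not scalar modulo $P$, so they have no common eigenline. This excludes the first alternative. The image contains an element of order at least $M>\max\{5,q^{m/2}+1\}$, which excludes $A_4$, $S_4$, $A_5$ and proper subfields. Thus it contains $\PSL_2(\F_P)$, and $\Omega=\P$.

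Consider the vectors $a_0+a_1\omega$, where $a_0,a_1\in R$ are coprime and have degree at most $m/2-C$. For a large enough constant $C$, inequality \eqref{eqn:short} gives $H>0$ on $E\times\{\xi\}$ for the line $\xi$ spanned by any of them. Up to $\F_q^\times$ there are $\gg q^m$ such vectors. They span distinct lines modulo $P$, since the determinant of two of them has degree less than $m$. This proves (2).

\medskip\noindent\textbf{Case 2: $E$ is elementary.} A loop $\gamma\Psi^j$ carries the eigenlines of $h$ modulo $P$ to those of $h^*=\gamma\psi^j(h)\gamma^{-1}$. By Lemma \ref{lem:dich}(2), $h^*$ commutes with $h$, and it also has distinct eigenvalues modulo $P$. Hence the set of eigenlines of $h$ in $\P$ is $G_E$ invariant. If (1) fails, then $\Omega$ is a union of $\langle h\rangle$ orbits of lines that are not eigenlines. Each such orbit has size $r\ge M$, where $r$ is the order of $h$ modulo $P$. It suffices to find $\gg r/m$ suitable lines in each of them.

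Identify $K[h]$ with the field $L'$ of Lemma \ref{lem:field}, and denote its conjugation by $y\mapsto\tilde y$. Then $L$ is a one-dimensional vector space over $L'$. Fix $0\ne x_0\in L$ with $O'x_0\subset O_L$. For $m\ge m_0$, the map $y\mapsto yx_0$ identifies $O'/PO'$ with $O_L/PO_L$. The lines that are not eigenlines correspond to the group
\[
T=(O'/PO')^\times/\F_P^\times,\qquad |T|\le q^m+1.
\]
The quotient of $T$ by the image of $O'^\times$ is the subgroup of principal classes in $\mathcal G$, and its index is the class number of $O'$. Since $h\in O'^\times$, one has $|\mathcal G|\ll q^m/r$.

Let $\xi\in T$ and $d=m-C$, where $C$ is a constant fixed below. Only $O(q^{d/2})$ prime ideals of degree $d$ are not split over $K$. By Theorem \ref{thm:weil}, the number of split primes of degree $d$ in the class of $\xi$ is
\[
\frac{q^d}{d\,|\mathcal G|}+O(q^{d/2})\gg_C\frac rm ,
\]
because $r/m\ge mq^{m/2}$ and $m\ge m_0$. Each of these primes has a generator whose image in $T$ is $\xi$. Multiplying by a power of $h$ gives a generator $y$ whose image lies in $\langle h\rangle\xi$, and for which
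\[
|y|,\ |\tilde y|\ll q^{d/2},
\]
with a constant independent of $C$. Then $\|yx_0\|_z\ll q^{d/2}$ for $z\in E$. If $C$ is large, \eqref{eqn:short} shows that the line spanned by $yx_0$ has the required property.

Finally, suppose that two such generators $y_1,y_2$ give the same line. Then $y_1\tilde y_2-\tilde y_1y_2$ lies in $PO'$, while for large $C$ both of its conjugates have absolute value less than $q^m$. It therefore vanishes, and $y_1/y_2\in K$. As the two primes are split, they coincide. The lines obtained are thus distinct, which proves (2).
\end{proof}

\section{Escape of Mass Computations}\label{sec:proofs}

\noindent For the rest of the paper, $P\notin\E_L$.

\subsection{The Substitution on Squares}\hfill\\
\noindent A \textbf{square} is a product $Q=E\times F$ of oriented edges of $T_\infty$ and $T_P$. Its \textbf{bottom} and \textbf{top} sides are the products of $E$ with the origin and the end of $F$. Its descendants of generation $j$ are the $q^{2j}$ squares of $\Psi^jQ$, which are arranged in $q^j$ rows. Squares are considered up to the action of $\Gamma_P$. By Lemma \ref{lem:group}, every square is equivalent to one of the form
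\[
(E,\xi):=E\times[o,\xi].
\]
The children in its bottom row are the squares $(E',\xi^q)$, where $E'$ is a child of $E$.

For each elementary edge $E$, choose a loop $\gamma\Psi^j$, and let $\mathcal H$ be the finite set of all the resulting elements $\psi^i(h_E)$ with $0\le i<j$. By Lemma \ref{lem:field}, the eigenvalues of each $h\in\mathcal H$ generate a companion of $L$. If $P$ splits in this companion, let $\B_h\subset T_P$ be the geodesic joining the eigenlines of $h$.

\begin{definition}
A \textbf{toral plane} is a $\Gamma_P$ translate of one of the planes $\A_h\times\B_h$. A square is \textbf{toral} if it lies in a toral plane, and \textbf{high} if $H>0$ everywhere on it. A square that is neither is \textbf{undecided}.
\end{definition}

\noindent The map $\Psi$ sends the plane of $h$ to that of $\psi(h)$, and $\gamma\psi^j(h_E)\gamma^{-1}$ has the same eigenlines as $h_E$. Hence $\Psi$ sends toral planes to toral planes. By \eqref{eqn:grow}, the children of a high square are high.

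If $H$ takes a value at most $1$ on $(E,\xi)$, then $H(\cdot,o)$ takes a value at most $m+1$ on $E$. This happens for only finitely many classes of squares. Therefore there are finitely many classes of squares that are not high, and there exists $\kappa>0$ such that
\begin{equation}\label{eqn:kappa}
H\ge\kappa q^j\quad\text{on }\Psi^jQ,\qquad\text{for every high square $Q$ and every }j\ge0.
\end{equation}

\begin{proposition}\label{prop:key}
Every square has a descendant that is high or toral.
\end{proposition}

\begin{proof}
If $H$ is positive at one point of a square, then by continuity and \eqref{eqn:grow}, the square has a high descendant. Passing repeatedly to children in the bottom row, one reaches a square equivalent to $(E,\xi)$, where $E$ is high or distinguished. In the first case $H$ is positive on the bottom side.

In the second case, for every loop $\gamma\Psi^j$ at $E$, the square $(\gamma^{-1}E,\xi^{q^j})$ is a descendant of $(E,\xi)$, and it is equivalent to $(E,\gamma\xi^{q^j})$. Hence $(E,\xi')$ is equivalent to a descendant for every $\xi'\in\Omega=G_E\xi$. If Proposition \ref{prop:orbit}(2) holds, $H$ is positive on the top side of one of these squares. Otherwise $E$ is elementary and $\xi$ is an eigenline of $h_E$. By Hensel's lemma, $O_L\otimes O_P$ then has a basis of eigenvectors of $h_E$, one of which spans $\xi$. Thus $[o,\xi]\subset\B_{h_E}$, and $(E,\xi)$ is toral.
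\end{proof}

\noindent By finiteness, there exists $r$ such that every square has a high or toral descendant of generation exactly $r$. Iterating gives the following corollary, with $\theta=(1-q^{-2r})^{1/r}$.

\begin{corollary}\label{cor:decay}
There exists $\theta<1$ such that, among the descendants of generation $i$ of any square, the proportion that are undecided is $O_{L,P}(\theta^i)$.
\end{corollary}

\subsection{Generic Escape of Mass}\hfill\\
\noindent In this subsection, implied constants may depend on $\Theta$ and $P$. In the half-plane of Section \ref{sec:plane}, the rectangle $[0,Wq^i]\times[0,q^i]$ consists of the descendants of generation $i$ of the $W$ squares of $[0,W]\times[0,1]$. Its $q^i$ rows are called the \textbf{rows of generation} $i$. Such a row is \textbf{bad} if more than a proportion $\theta^{i/2}$ of its squares are undecided. By Corollary \ref{cor:decay} and Markov's inequality, the proportion of bad rows is $O(\theta^{i/2})$.

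Given $k\ge1$, define $j$ by $q^{j-1}\le k<q^j$, and put $i=\lfloor j/2\rfloor$. Let $\mathcal K$ be the set of those $k$ for which the row of generation $i$ with lower side at height $\lfloor k/q^{j-i}\rfloor$ is not bad. For some $\eta>0$, the following two statements hold.

\begin{enumerate}
\item[(a)] Only $O(X^{1-\eta})$ integers $k\le X$ lie outside $\mathcal K$.
\item[(b)] For $k\in\mathcal K$, cut the segment $[0,Wq^j]\times\{k\}$ into pieces of length $q^{j-i}\ge\sqrt k$. Apart from a proportion $O(k^{-\eta})$ of them, each piece either lies in a toral plane or satisfies $H\ge\kappa\sqrt k$.
\end{enumerate}

\noindent Statement (b) follows from \eqref{eqn:kappa}, as the pieces lie in the images under $\Psi^{j-i}$ of the squares of the row.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Since $P$ splits in no companion, there are no toral planes. Let $k\in\mathcal K$ be large. By (b) and Lemma \ref{lem:dict}(1), one has $\phi_k\gg\sqrt k$ outside a set of pieces making up a proportion $O(k^{-\eta})$ of $[0,Wq^j]$. Lemma \ref{lem:dict}(2) gives $e_{k,n}\ge1-O(k^{-\eta})$ for $n\le k^{1/3}$. The zeros of $\phi_k$ are integers and $Wq^j\ll k$, so Lemma \ref{lem:dict}(3) gives $\ell_k\ll k^{1-\eta}$. Decreasing $\eta$ removes the implied constants. By (a), both conjectures follow.
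\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
For each $h\in\mathcal H$, the quadratic order $R[c^2h]$ has finitely many classes of fractional ideals. Let $Y_1,\dots,Y_r$ be the compact orbits given by all these ideals, with both orderings of the two embeddings into $K_\infty$. This list depends only on $\Theta$. Let $Y$ be the union of those orbits in whose field $P$ splits.

Let $k\in\mathcal K$ be large, and consider a piece in (b) that lies in the toral plane $\gamma(\A_h\times\B_h)$. The eigenvalues of $h$ are units, so $h_1=\gamma h\gamma^{-1}\in\Gamma_P$ fixes the vertex $w(k)$. As its determinant is constant, it preserves $\Lambda_k'$. By \eqref{eqn:c}, $\Lambda_k$ is a module over $R[c^2h_1]$. Hence, when written in any eigenbasis of $h_1$, the lattice $\Lambda_k$ is a point of $Y$.

The axis of $h_1$ coincides with $z(\R)$ along the piece. Fix $N$, and let $U_N$ be the principal congruence subgroup of level $t^{-N}$ in $\PGL_2(\F_q[[t^{-1}]])$. Let $s$ be an integer in the piece at distance at least $N$ from its ends. Since the two geodesics agree on $[s-N,s+N]$, the points of $A\Lambda_k$ lying over $z(s)$ belong to $U_NY$. Such $s$ make up all but a proportion $O(N/\sqrt k)$ of the piece.

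The pieces with $H\ge\kappa\sqrt k$ leave every compact subset of $\mathcal L_2$ as $k\to\infty$. By (b), any accumulation point of $\{\mu_k\}_{k\in\mathcal K}$ therefore vanishes outside the compact set $U_NY$. Letting $N\to\infty$ completes the proof.
\end{proof}

\subsection{Maximal Escape of Mass}\hfill\\
\noindent In this subsection, implied constants again depend only on $L$. It suffices to find one row in which almost all squares are high. This is done by descending alternately along bottom and top sides.

Take as states the classes of squares that are not high, together with one absorbing state for the high squares. Let $S_-$ be the Markov operator that passes to a uniformly chosen child in the bottom row, and let $S_+$ do the same for the top row. Let
\[
\Pi_\pm=\lim_{N\to\infty}\frac1N\sum_{i=1}^NS_\pm^i .
\]
Write $|\nu|$ for the total mass of a measure $\nu$. For a sufficiently large constant $C_0$, a measure on the non-absorbing states is called \textbf{spread} if every state has mass at most $C_0|\nu|/M$. A side of a square is called \textbf{positive} if $H>0$ everywhere on it.

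\begin{lemma}\label{lem:stage}
Let $\nu$ be spread. Then $\Pi_-\nu$ is the sum of three measures:
\begin{enumerate}
\item a mass at the absorbing state, which is at least the $\nu$ measure of the squares with positive bottom side;
\item a measure of mass $O(|\nu|/M)$;
\item a spread measure $\nu'$, for which the squares with positive top side have measure $\gg|\nu'|/m$.
\end{enumerate}
The same holds for $\Pi_+$, with top and bottom exchanged.
\end{lemma}

\begin{proof}
Reversing the orientation of the edges of $T_P$ exchanges the two statements, so only the first is proved. If a square has positive bottom side, then by \eqref{eqn:grow} and the Lipschitz property, all squares in its bottom row of a sufficiently late generation are high. This gives (1).

Fix representatives for the classes of low edges, including the distinguished edges. The chain is lifted to the pairs $(E,\xi)$, with $E$ a representative, as follows. A child of $E$ is chosen uniformly. If it is high, the chain is absorbed, which does not alter $\Pi_-$ by the previous paragraph. Otherwise the child is moved to its representative $E'$ by an element $\gamma\in\Gamma$, chosen uniformly among the finitely many possibilities, and the new pair is $(E',\gamma\xi^q)$. By Lemma \ref{lem:group}, the number of pairs representing a given class of squares is at most the order of the stabiliser in $\Gamma$ of a representative, and so is $O(1)$.

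This chain extends the edge chain of Section \ref{sec:edges} by permutations of $\P$. Let $\pi$ be the stationary measure of the communicating class of a distinguished edge $E$. It does not depend on $P$. The product of $\pi$ with the uniform measure on $\P$ is stationary, so every pair over this class is recurrent. The closed communicating classes of such pairs correspond to the orbits $\Omega$ of $G_E$. The class of $\Omega$ has $|\Omega|$ pairs over each edge $E'$, and its stationary probability measure gives each of them mass $\pi(E')/|\Omega|$.

Apart from its mass at the absorbing state, $\Pi_-\nu$ is a combination of these stationary measures. Let $\nu'$ be the contribution of the orbits that satisfy Proposition \ref{prop:orbit}(2). That proposition gives (3), with a constant $C_0$ that does not depend on $\nu$.

The remaining classes contain at most two pairs over each edge. Once the children and the elements $\gamma$ have been chosen, the final line is a bijective function of the initial one. Hence, for each representative $E'$,
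\[
\sum_{\xi\in\P}\mathrm{Prob}\big(\text{the chain started at $(E',\xi)$ ends in a remaining class}\big)\le2 .
\]
There are $O(1)$ representatives and $\nu$ is spread, so these classes receive mass $O(|\nu|/M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $\nu_0$ be the law of a uniformly chosen square of $[0,W]\times[0,1]$. Since $|x\bar x|\ge1$ for $0\neq x\in O_L$, the edges of $z(\R)$ are low. Let $\xi_0$ be the line spanned by $1$, which is not an eigenline of $\varepsilon_0$. Powers of $\varepsilon_0$ move these squares to the pairs $(E,\varepsilon_0^i\xi_0)$, where $E$ runs over $O(1)$ edges and $i$ runs over a whole number of periods of $\varepsilon_0$ modulo $P$. As $\varepsilon_0\in\mathcal U$, the measure $\nu_0$ is spread.

Apply $\Pi_-,\Pi_+,\Pi_-,\dots$ in turn. At each stage, let $\nu_{i+1}$ be the third measure that Lemma \ref{lem:stage} produces from $\nu_i$. Parts (3) and (1) of the lemma, applied at consecutive stages, give a constant $c_0>0$ with
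\[
|\nu_{i+1}|\le\left(1-\frac{c_0}m\right)|\nu_i|\qquad(i\ge1).
\]
Thus $|\nu_i|\to0$ and $\sum_i|\nu_i|\ll m$. The measures from part (2) have total mass $O(m/M)=O(q^{-m/2}/m)$, which is less than $q^{-m/2}$ for $m\ge m_0$. After finitely many stages, the absorbing state therefore has mass greater than $1-q^{-m/2}$.

Any word in $S_-$ and $S_+$ takes $\nu_0$ to the law of a uniformly chosen square in some row. The measure just constructed is a limit of convex combinations of such laws. Hence, in some row $[0,Wq^i]\times[y-1,y]$, the proportion of high squares exceeds $1-q^{-m/2}$. Put $k=yq^r$. By \eqref{eqn:kappa}, $H(s,k)\ge\kappa q^r$ for at least this proportion of $s\in[0,Wq^{i+r}]$. By Lemma \ref{lem:dict}, $e_{k,n}\ge1-|P|^{-1/2}$ for every fixed $n$ and all large $r$.
\end{proof}

\end{document}
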